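# An elementary proof of the almost sure invariance principle for sequential dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haydn, Nicol, Török and Vaienti proved an almost sure invariance principle for sequential expanding maps. They reduced it to a theorem of Cuny and Merlevède, which rests on a Skorokhod embedding for reverse martingales. We give a short, self-contained proof. The dynamics is used only to estimate two conditional moments. Taylor's formula and the law of total variance then show that block sums are conditionally almost Gaussian, and a quantile transform produces the independent Gaussian variables explicitly. The proof improves the original error term and needs no growth rate for the variance.

## 1. Statement and background

Let $T_1,T_2,\dots$ be nonsingular maps of a probability space $(\Omega,\mathcal B,m)$. Their transfer operators are defined by $\int P_kf\cdot g\,dm=\int f\cdot g\circ T_k\,dm$. Put
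$$\mathcal T_n=T_n\circ\dots\circ T_1,\qquad P_{a,b}=P_b\cdots P_{a+1},\qquad \rho_n=P_{0,n}1,$$
where empty compositions are the identity.

The operators act on a Banach space $(\mathcal V,\|\cdot\|)$ of real functions with
$$1\in\mathcal V,\qquad \|f\|_\infty\le C\|f\|,\qquad \|fg\|\le C\|f\|\,\|g\|.$$
The usual examples are functions of bounded variation and Hölder or quasi-Hölder functions. We assume that, for some $\theta\in(0,1)$ and $c>0$, and for all $0\le a\le b$ and $f\in\mathcal V$:

- **(DFLY)** $\|P_{a,b}f\|\le C\theta^{b-a}\|f\|+C\|f\|_1$;
- **(LB)** $\rho_b\ge c$;
- **(Dec)** $\|P_{a,b}f\|\le C\theta^{b-a}\|f\|$ if $\int f\,dm=0$.

Given $\phi_k\in\mathcal V$ with $\sup_k\|\phi_k\|<\infty$, set
$$\tilde\phi_k=\phi_k-\int\phi_k\circ\mathcal T_k\,dm,\qquad X_k=\tilde\phi_k\circ\mathcal T_k,\qquad S_n=\sum_{k=1}^nX_k,\qquad \sigma_n^2=\mathbb E S_n^2 .$$

**Theorem 1.** *Suppose that $\sigma_n\to\infty$. On an extension of the probability space there are independent centered Gaussian variables $Z_k$ such that $\sum_{k\le n}\mathbb EZ_k^2=\sigma_n^2+O(1)$ and*
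$$\max_{k\le n}\Big|S_k-\sum_{i\le k}Z_i\Big|=O\big(\sigma_n^{2/3}\log^3\sigma_n\big)\quad\text{almost surely.}$$

The main theorem of Haydn, Nicol, Török and Vaienti [HNTV, Theorem 3.1] assumes $\sigma_n\ge n^{1/4+\delta}$ for some $0<\delta<1/4$. It gives the error $o(\sigma_n^{1-\beta})$ for every $\beta<\delta$, and total variance $\sigma_n^2+O(\sigma_n)$. Theorem 1 gives these conclusions for every $\beta<1/3$.

**The hypotheses.** The 2014 statement in [HNTV] lists neither (Dec) nor the product inequality, although its proof uses both. Later papers make this explicit: [LW, §2.3] quotes the theorem with (Dec), and [DMR, §4.3] describes its setting with both conditions. Section 5 shows that the statement is false if either is omitted. It also shows that (Dec) is equivalent to a bound on which the original proof relies.

### Known proofs

The shortest earlier proof I know is the original one. It has four ingredients:

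1. the martingale–coboundary decomposition of Conze and Raugi [CR];
2. their variance estimate for the sum of the conditional variances of that martingale;
3. the Gál–Koksma theorem;
4. the invariance principle for reverse martingales of Cuny and Merlevède [CM, Theorem 2.3].

Most of the difficulty lies in the fourth. Its proof uses the Scott–Huggins embedding of reverse martingales in Brownian motion and the Hanson–Russo estimates for Brownian increments.

The best error term I know is due to Dolgopyat and Hafouta [DH]. Under Lasota–Yorke and covering hypotheses they obtain $o(\sigma_n^{1/2+\varepsilon})$ with no growth condition. They combine martingale moment estimates, a sequential complex Perron–Frobenius theorem and an adaptation of Gouëzel's spectral method [G]. Su [S] treats vector-valued observables through the Berkes–Philipp approximation theorem.

### What is new

The contribution is the proof. The removal of the growth condition is already in [DH], with a better exponent than ours.

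We use none of the four ingredients above, no spectral perturbation theory, and no martingale inequality or limit theorem. Beyond basic facts on conditioning and Gaussian vectors, the tools are Taylor's formula, Chebyshev's inequality, the Borel–Cantelli lemma and Lévy's reflection inequality. The argument proves the following general statement.

**Theorem 2.** *Let $\mathcal B_0\supset\mathcal B_1\supset\cdots$ be $\sigma$-algebras, let $X_k$ be bounded and $\mathcal B_k$-measurable, and let $S_n=X_1+\dots+X_n$. Suppose there are a constant $K$ and numbers $0=t_0\le t_1\le\cdots\to\infty$ such that, for all $0\le a\le b$, almost surely*
$$\big|\mathbb E(S_b-S_a\mid\mathcal B_b)\big|\le K,\qquad \big|\mathbb E\big((S_b-S_a)^2\mid\mathcal B_b\big)-(t_b-t_a)\big|\le K. \tag{1}$$
*Then on an extension of the probability space there are independent $Z_k\sim\mathcal N(0,t_k-t_{k-1})$ such that*
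$$\max_{k\le n}\Big|S_k-\sum_{i\le k}Z_i\Big|=O\big(t_n^{1/3}\log^3t_n\big)\quad\text{almost surely.}$$

The simplification comes from Lemma 4. There we reveal a block sum gradually and follow the Gaussian law that has its current conditional mean and its current, *random*, conditional variance. The first- and second-order Taylor terms then have conditional mean exactly zero. As a result, no law of large numbers for conditional variances is needed.

Several ideas are borrowed.

- Hypotheses on two conditional moments appear in Eberlein [E].
- Merlevède and Rio [MR] use conditional quantile transforms in the stationary case.
- Lemma 4 is a form of Lindeberg's method with smoothing by the remaining variance; compare [B, R, DMR]. A random remaining variance is used similarly in option pricing [A].
- Cutting time according to variance follows [H, DH].
- Lemma 3 is a stopping argument of John–Nirenberg type.

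In Sections 2 and 3, $C$ and $O(1)$ denote deterministic bounds that depend only on the constants in the hypotheses.

## 2. Theorem 2 implies Theorem 1

The $\sigma$-algebras $\mathcal B_n=\mathcal T_n^{-1}\mathcal B$ decrease, and $X_n$ is bounded and $\mathcal B_n$-measurable. We verify (1) with $t_n=\max_{0\le k\le n}\sigma_k^2$.

By (DFLY), $\sup_n\|\rho_n\|<\infty$. For bounded $f$ and $g$, duality gives
$$P_{0,j}(g\cdot f\circ\mathcal T_j)=f\,P_{0,j}g,\qquad \mathbb E(g\mid\mathcal B_b)=\frac{P_{0,b}g}{\rho_b}\circ\mathcal T_b .$$

Suppose that $P_{0,j}g\in\mathcal V$ and $j\le b$. Then $|\mathbb Eg|=|\int P_{0,j}g\,dm|\le C\|P_{0,j}g\|$. So the function $P_{0,j}(g-\mathbb Eg)=P_{0,j}g-(\mathbb Eg)\rho_j$ has norm at most $C\|P_{0,j}g\|$. It has mean zero, so (Dec) and (LB) give
$$|\mathbb E(g\mid\mathcal B_b)-\mathbb Eg|\le C\theta^{b-j}\|P_{0,j}g\|.$$

Apply this to $g=X_j$ and to $g=X_iX_j$, where $i\le j\le b$. The function $P_{0,j}X_j=\tilde\phi_j\rho_j$ has mean zero and bounded norm. Hence, by (Dec), $P_{0,j}(X_iX_j)=\tilde\phi_jP_{i,j}(\tilde\phi_i\rho_i)$ has norm at most $C\theta^{j-i}$. We obtain
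$$|\mathbb E(X_j\mid\mathcal B_b)|\le C\theta^{b-j},\qquad |\mathbb E(X_iX_j\mid\mathcal B_b)-\mathbb EX_iX_j|\le C\theta^{b-i},\qquad |\mathbb EX_iX_j|\le C\theta^{j-i}.$$
Since $\sum_r(r+1)\theta^r<\infty$, summing these three bounds gives, in turn,
$$\mathbb E(S_b-S_a\mid\mathcal B_b)=O(1),$$
$$\mathbb E\big((S_b-S_a)^2\mid\mathcal B_b\big)-\mathbb E(S_b-S_a)^2=O(1),$$
$$\sigma_b^2-\sigma_a^2-\mathbb E(S_b-S_a)^2=2\sum_{i\le a<j\le b}\mathbb EX_iX_j=O(1).$$
The last line shows that $\sigma_a^2\le\sigma_b^2+C$ for $a\le b$. Thus $t_n=\sigma_n^2+O(1)$ and (1) holds. Theorem 2 now gives Theorem 1. ∎

## 3. Two estimates for a block

Assume the hypotheses of Theorem 2. Taking $a=b-1$ in (1) and enlarging $K$, we may also assume that
$$K\ge1,\qquad |X_k|\le K,\qquad t_k-t_{k-1}\le K.$$
Fix $a\le b$, and write $Y=S_b-S_a$ and $v=t_b-t_a$.

**Lemma 3.** *Let $L=\sqrt{v+K^2}$ and $Y^*=\max_{a\le k\le b}|S_b-S_k|$. Then $\mathbb P(Y^*>5rL)\le3^{-r}$ for $r=0,1,2,\dots$*

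*Proof.* Let $x\ge0$ and $p(x)=\mathbb P(Y^*>x)$. On $\{Y^*>x\}$, let $\tau$ be the largest $k\in[a,b]$ with $|S_b-S_k|>x$. The event $\{\tau=k\}$ belongs to $\mathcal B_k$, and on it $x<|S_b-S_k|\le x+L$.

By (1), $\mathbb E((S_k-S_a)^2\mid\mathcal B_k)\le L^2$. Chebyshev's inequality gives $\mathbb P(|S_k-S_a|\le2L\mid\mathcal B_k)\ge3/4$. Summing over the values of $\tau$, we see that the event
$$A_x=\{Y^*>x,\ \ x-2L<|Y|\le x+3L\}$$
has probability at least $\frac34p(x)$.

The events $A_x$ and $A_{x+5L}$ are disjoint subsets of $\{Y^*>x\}$. Therefore $\frac34p(x)+\frac34p(x+5L)\le p(x)$, that is, $p(x+5L)\le p(x)/3$. Iterating from $x=0$ proves the lemma. ∎

Let $\Phi$ be the standard normal distribution function, and put $\Phi_t(x)=\Phi(x/\sqrt t)$. Write $\|\cdot\|_{L^1}$ for the norm of $L^1(\mathbb R,dx)$. We need two facts from calculus.

First, continuous strictly increasing distribution functions $F,G$ satisfy
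$$\|F-G\|_{L^1}=\int_0^1|F^{-1}(u)-G^{-1}(u)|\,du, \tag{2}$$
because both sides are the area between the two graphs.

Second, if $d,e\in\mathbb R$ and $s=\min(t,t+e)\ge1$, then
$$\Big\|\Phi_{t+e}(\cdot-d)-\Phi_t+d\,\Phi_t'-\frac{d^2+e}2\,\Phi_t''\Big\|_{L^1}\le C\,\frac{e^2+|d|^3+|de|}{s}. \tag{3}$$
To see this, note that $\partial_u\Phi_u=\frac12\Phi_u''$. By scaling, $\|\Phi_u'''\|_{L^1}+\|\Phi_u''''\|_{L^1}\le C/u$ for $u\ge1$. The function in (3) is the sum of
$$\big(\Phi_{t+e}-\Phi_t-\tfrac e2\Phi_t''\big)(\cdot-d),\qquad \Phi_t(\cdot-d)-\Phi_t+d\,\Phi_t'-\tfrac{d^2}2\Phi_t'',\qquad \tfrac e2\big(\Phi_t''(\cdot-d)-\Phi_t''\big).$$
Taylor's formula with integral remainder bounds their norms by $Ce^2/s$, $C|d|^3/s$ and $C|de|/s$ respectively.

**Lemma 4.** *Suppose that $v>0$, and let $F(x)=\mathbb E(\Phi(x-Y)\mid\mathcal B_b)$. Then*
$$\mathbb E\|F-\Phi_v\|_{L^1}\le C\log(2+v).$$

We compute $F$ from a regular conditional law of $Y$, so it is continuous and strictly increasing in $x$. It is the conditional distribution function of $Y$ plus an independent standard normal variable.

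*Proof.* Let $q=\lceil v\rceil$. For $0\le i<q$, let $k_i$ be the least $k\ge a$ with $t_k-t_a\ge i$, and let $k_q=b$. Then
$$a=k_0\le k_1\le\dots\le k_q=b,\qquad |t_{k_i}-t_a-i|\le K.$$
Put $\mathcal F_i=\mathcal B_{k_i}$ and
$$M_i=\mathbb E(Y\mid\mathcal F_i),\qquad V_i=1+\operatorname{Var}(Y\mid\mathcal F_i),\qquad G_i(x)=\Phi_{V_i}(x-M_i).$$
Since $Y$ is $\mathcal F_0$-measurable, $G_0(x)=\Phi(x-Y)$. Since $S_b-S_{k_i}$ is $\mathcal F_i$-measurable, (1) applied to $S_{k_i}-S_a$ gives
$$M_i=S_b-S_{k_i}+O(1),\qquad V_i=i+O(1). \tag{4}$$

For $1\le i\le q$, let $d_i=M_{i-1}-M_i$ and $e_i=V_{i-1}-V_i$. The tower property and the law of total variance say exactly that
$$\mathbb E(d_i\mid\mathcal F_i)=0,\qquad \mathbb E(d_i^2+e_i\mid\mathcal F_i)=0. \tag{5}$$

By (4), $e_i=O(1)$ and $d_i=S_{k_i}-S_{k_{i-1}}+O(1)$. As $t_{k_i}-t_{k_{i-1}}\le2K+1$, Lemma 3 on $[k_{i-1},k_i]$ gives $\mathbb E|d_i|^3\le C$. Also
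$$\min(V_{i-1},V_i)\ge\max(1,i-C)\ge i/(C+1).$$
Hence, by (3), the remainder
$$R_i=G_{i-1}-G_i+d_iG_i'-\tfrac12(d_i^2+e_i)G_i''$$
satisfies $\mathbb E\|R_i\|_{L^1}\le C/i$.

The variables $G_i'(x)$ and $G_i''(x)$ are bounded and $\mathcal F_i$-measurable, and $\mathcal B_b\subset\mathcal F_i$. By (5), the last two terms of $R_i(x)$ therefore have conditional mean zero given $\mathcal B_b$. Summing over $i$ gives
$$F(x)-G_q(x)=\sum_{i=1}^q\mathbb E(R_i(x)\mid\mathcal B_b).$$
By Tonelli's theorem, $\mathbb E\|F-G_q\|_{L^1}\le\sum_{i\le q}C/i\le C\log(2+v)$. Finally, (2) and (4) give
$$\|G_q-\Phi_v\|_{L^1}\le|M_q|+\big|\sqrt{V_q}-\sqrt v\big|\le C.\qquad ∎$$

## 4. Proof of Theorem 2

Enlarge the space by a product factor that carries mutually independent variables $\xi_j\sim\mathcal N(0,1)$ and $Z_k'\sim\mathcal N(0,t_k-t_{k-1})$, for $j,k\ge1$.

**Step 1: blocks.** Let $b_j$ be the least $n$ with $t_n\ge Kj^3$. Then $b_0=0$ and $Kj^3\le t_{b_j}<Kj^3+K$. For $j\ge1$ put
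$$Y_j=S_{b_j}-S_{b_{j-1}},\qquad v_j=t_{b_j}-t_{b_{j-1}},$$
so that $0<v_j\le3Kj^2$. Let $F_j$ be the function of Lemma 4 for this block.

**Step 2: one Gaussian variable per block.** Define
$$U_j=F_j(Y_j+\xi_j),\qquad N_j=\Phi_{v_j}^{-1}(U_j).$$
Let $\mathcal G_j$ be the $\sigma$-algebra generated by $\mathcal B_{b_j}$ and $(\xi_i)_{i>j}$. Given $\mathcal G_j$, the variable $Y_j+\xi_j$ has the continuous distribution function $F_j$. So $U_j$ is uniform on $(0,1)$ and independent of $\mathcal G_j$.

Every $U_i$ with $i>j$ is $\mathcal G_j$-measurable. Thus each $U_j$ is independent of the whole family $(U_i)_{i>j}$. It follows that the $N_j$ are independent, with $N_j\sim\mathcal N(0,v_j)$.

Now $Y_j+\xi_j=F_j^{-1}(U_j)$, and $F_j$ is $\mathcal G_j$-measurable. By (2) and Lemma 4,
$$\mathbb E|Y_j-N_j|\le\mathbb E|\xi_j|+\mathbb E\int_0^1\big|F_j^{-1}(u)-\Phi_{v_j}^{-1}(u)\big|\,du\le C\log(j+1). \tag{6}$$

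**Step 3: splitting the Gaussian variables.** Let $N_j'=\sum_{b_{j-1}<k\le b_j}Z_k'$. For $b_{j-1}<k\le b_j$, set
$$\lambda_k=\frac{t_k-t_{k-1}}{v_j},\qquad Z_k=(Z_k'-\lambda_kN_j')+\lambda_kN_j .$$
The residuals $Z_k'-\lambda_kN_j'$ are jointly Gaussian with the sequence $(N_j')$ and uncorrelated with it, so they are independent of it. They are also independent of $(N_j)$, which has the same law as $(N_j')$. Hence $(Z_k)$ has the same law as $(Z_k')$, as required.

Write $W_n=Z_1+\dots+Z_n$. By construction, $W_{b_j}-W_{b_{j-1}}=N_j$.

**Step 4: the error.** By (6), the series $\sum_{j\ge2}|Y_j-N_j|/(j\log^3j)$ has finite expectation, so it converges almost surely. Since $j\log^3j$ increases, almost surely
$$|S_{b_j}-W_{b_j}|\le\sum_{i\le j}|Y_i-N_i|=O(j\log^3j).$$

It remains to look inside the blocks. Lemma 3 with $r=\lceil2\log j\rceil$ gives, for $j\ge2$,
$$\mathbb P\Big(\max_{b_{j-1}\le k\le b_j}|S_{b_j}-S_k|>Cj\log j\Big)\le j^{-2}.$$
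Lévy's reflection inequality for sums of independent symmetric variables gives
$$\mathbb P\Big(\max_{b_{j-1}\le k\le b_j}|W_{b_j}-W_k|>j\log j\Big)\le2\,\mathbb P(|N_j|>j\log j)\le4e^{-(\log j)^2/(6K)}.$$
Both bounds are summable. By the Borel–Cantelli lemma, both maxima are $O(j\log j)$ almost surely. Therefore
$$\max_{k\le b_j}|S_k-W_k|=O(j\log^3j)\quad\text{almost surely.}$$
If $b_{j-1}<n\le b_j$, then $t_n\ge K(j-1)^3$, so $j\le1+t_n^{1/3}$. This proves Theorem 2, and with it Theorem 1. ∎

## 5. The two hypotheses left implicit in the original statement

This section is not part of the proof. The conclusion of [HNTV, Theorem 3.1] implies that $S_n/\sigma_n$ converges in law to $\mathcal N(0,1)$. The two examples below satisfy the hypotheses printed there, but this convergence fails.

**(Dec) cannot be omitted.** Take $\mathcal V=BV[0,1]$. Let every $T_k$ be the map that acts on each half $I$ of $[0,1]$ as a rescaled doubling map. Its transfer operator satisfies $P1=1$, so (LB) holds. On each half,
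$$\operatorname{var}_IP^nf\le2^{-n}\operatorname{var}_If,\qquad \sup_I|P^nf|\le2^{-n}\operatorname{var}_If+2\int_I|f|\,dm .$$
The jump at $1/2$ is at most the sum of the two suprema. Hence $\|P^nf\|_{BV}\le2^{1-n}\|f\|_{BV}+3\|f\|_1$, which is (DFLY).

Let every $\phi_k$ equal $1$ on one half and $-1$ on the other. Then $\sigma_n=n$ and $S_n/\sigma_n=\pm1$.

**The product inequality cannot be omitted.** Let every $T_k$ be the doubling map, and let $\mathcal V=\{f\in L^\infty:Pf\text{ is constant}\}$ with the supremum norm. Then (DFLY), (LB) and (Dec) hold.

Let $r_1,r_2,\dots$ be the Rademacher functions. Put $\phi_n=r_1(1+r_{j!+2-n})$, where $j\ge1$ is least with $n\le j!$. Then $P\phi_n=0$, the variables $X_n=r_{n+1}(1+r_{j!+2})$ are orthogonal, and $\sigma_n^2=2n$. With probability at least $1/2$ we have $S_{j!}=S_{(j-1)!}$, while $S_{(j-1)!}/\sigma_{j!}\to0$ in $L^2$. So $S_{j!}/\sigma_{j!}$ is not asymptotically standard normal.

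**The original proof needs exactly (Dec).** That proof uses the bound $\sup_n\|h_n\|<\infty$, for an arbitrary bounded sequence $(\phi_k)_{k\ge0}$ in $\mathcal V$, where
$$h_n=\rho_n^{-1}\sum_{k=0}^{n-1}P_{k,n}(\tilde\phi_k\rho_k).$$
Let $\mathcal V$ be $BV$ or a Hölder space, and assume (DFLY) and (LB). Then $\|\rho_n\|$ and $\|1/\rho_n\|$ are bounded, so (Dec) implies this bound.

Conversely, suppose the bound holds for every bounded sequence $(\phi_k)$. Take $\phi_k=g_k/\rho_k$, where $(g_k)$ is a bounded sequence of mean-zero functions in $\mathcal V$. The uniform boundedness principle gives
$$\sup_n\Big\|\sum_{k<n}P_{k,n}g_k\Big\|\le C\sup_k\|g_k\| .$$
For $f$ of mean zero, choose $g_k=P_{a,k}f$ for $k\ge a$, and $g_k=0$ otherwise. By (DFLY), $\|g_k\|\le C\|f\|$, so $(n-a)\|P_{a,n}f\|\le C\|f\|$. Hence there is an $\ell$, independent of $a$ and $f$, with $\|P_{a,a+\ell}f\|\le\frac12\|f\|$. Iterating gives (Dec).
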